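\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\im}{Im}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LZ}{\mathcal{Z}}

\title{Gaussian Free Field and $\CLE_4$ with Time Parameter:\\ A Direct Proof of the Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the coupling between the zero-boundary Gaussian Free Field and $\CLE_4$ with time parameter, in which the field has boundary value $2\lambda(1-t)$ inside a loop discovered at time $t$. This coupling was stated by Sheffield, Watson and Wu, and proved by Wang and Wu through the theory of level lines. Our proof has two steps. We first evaluate one integral against the $\SLE_4$ bubble measure. We then deduce from it that the Laplace transform of the candidate field is a bounded martingale along the Poissonian exploration of the loops. The argument uses neither level lines nor local sets, and the exploration is never approximated.

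\medskip
\noindent\textbf{MSC:} Primary 60G60; secondary 60J67.

\noindent\textbf{Keywords:} Gaussian Free Field, Schramm Loewner Evolution, Conformal Loop Ensemble.
\end{abstract}

\section{Introduction}

The planar Gaussian Free Field (GFF) is a random distribution with no values at points \cite{She07}, and yet it has contour lines. With boundary values $-\lambda$ and $\lambda$ on two complementary arcs, its zero level line is the Schramm Loewner Evolution $\SLE_4$ \cite{Dub09,SS13}. Throughout, the covariance of the field behaves like $-\log|z-w|$ near the diagonal, and $\lambda=\pi/2$.

The Conformal Loop Ensemble $\CLE_4$ is the loop version of $\SLE_4$: a random family $\Gamma$ of disjoint, non-nested simple loops in the unit disc $\U$ \cite{She09,SW12}. Werner and Wu \cite{WW13} showed that $\Gamma$ can be grown from the whole boundary at once, in a conformally invariant way, by a Poisson point process of $\SLE_4$ bubbles. Recording the time $t_L$ at which each loop $L$ appears gives \textbf{$\CLE_4$ with time parameter}, also known as labelled $\CLE_4$ or the uniform exploration.

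Wang and Wu \cite{WaWu17} proved that these times are heights of a GFF. Their proof comes at the end of a long study of level lines. In this paper we derive their theorem directly from the Poissonian definition.

\subsection{The coupling between GFF and $\CLE_4$}

By L\'evy's theorem, a reflected Brownian motion minus its local time at zero is a Brownian motion. As explained in \cite{WaWu17}, the following result, which is Theorem 1.2.2 there, is a planar counterpart: loops replace excursions and $t_L$ replaces local time. We write $\inte(L)$ for the domain enclosed by $L$.

\begin{theorem}\label{thm::main}
Let $((L,t_L),L\in\Gamma)$ be a $\CLE_4$ with time parameter in $\U$. It can be coupled with a zero-boundary GFF $h$ on $\U$ so that, conditionally on $((L,t_L),L\in\Gamma)$, the restrictions of $h$ to the domains $\inte(L)$ are independent, and the restriction to $\inte(L)$ is a GFF with boundary value $2\lambda(1-t_L)$.

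More precisely, given the loops and their times, let $h_L$ be independent zero-boundary GFFs on the domains $\inte(L)$. Then
\begin{equation}\label{eqn::field}
h=\sum_{L\in\Gamma}h_L+\sum_{L\in\Gamma}2\lambda(1-t_L)1_{\inte(L)}
\end{equation}
is a zero-boundary GFF on $\U$.
\end{theorem}

The proof rests on one identity. Let $M$ be the $\SLE_4$ bubble measure uniformly rooted on $\partial\U$ (Section \ref{subsec::bubbles}), and let $G_D$ be the Green's function of $D$. For a bubble $l$ and a finite positive measure $\nu$ on $\U$, of total mass $|\nu|$, put
\[
\Phi(l,\nu)=\exp\left(2\lambda\,\nu(\inte(l))-\frac12\iint\big(G_{\U}-G_{\U\setminus l}\big)\,d\nu\,d\nu\right)-1,
\]
with the convention $e^{-\infty}=0$.

\begin{proposition}\label{prop::identity}
We have $M[z\in\inte(l)]=1$ for every $z\in\U$. If $\nu$ is a finite positive measure on $\U$ which has a density, then
\[
\int\Phi(l,\nu)\,M(dl)=2\lambda|\nu|\qquad\text{and}\qquad\int|\Phi(l,\nu)|\,M(dl)\le 4\lambda|\nu|e^{2\lambda|\nu|}.
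\]
\end{proposition}

To see why this is what we need, suppose that a bubble $l$ is discovered. The mean of the field goes up by $2\lambda$ inside $l$, and its covariance drops from $G_\U$ to $G_{\U\setminus l}$. This multiplies the Laplace transform at $\nu$ by $1+\Phi(l,\nu)$. The proposition says that, on average, this effect is cancelled exactly by lowering the boundary value at speed $2\lambda$.

\subsection{Relation to previous works and outline}

The coupling is announced in the introduction of \cite{WW13}, and is attributed in \cite{WaWu17} to Sheffield, Watson and Wu. Their work is unpublished and we have not seen it.

The proof in \cite{WaWu17} first establishes continuity, monotonicity, reversibility and target independence for level lines with piecewise constant boundary data. It then builds nested level loops with height spacing $2^{-k}\lambda$, identifies the limit of a conditioned level loop with the bubble measure, and matches the nested loops with the Poissonian exploration as $k\to\infty$. Aru and Sep\'ulveda \cite[Section 6]{AS18} recast this construction in terms of two-valued local sets, which are themselves built from level lines. The same approximations are used in the recent work on the $\CLE_4$ metric \cite{KKMT26}. These constructions all start from the field and look for the loops. We start from the loops, so there is no limiting object to identify.

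We take the following from earlier work.
\begin{itemize}
\item The construction of the objects in the statement: the bubble measure \cite{SW12} and the exploration \cite{WW13}. What we use is stated in Proposition \ref{prop::bubble} and Section \ref{subsec::cle}. None of it involves the GFF.
\item The $\SLE_4$ martingale of Schramm and Sheffield \cite{SS13} and Dub\'edat \cite{Dub09}, which we reprove in Lemma \ref{lem::chordal}. We also borrow their idea of adding an independent field in the complement and then checking that the sum is Gaussian.
\item The appearance of a Poisson kernel when $\SLE_4(-2)$ starts a loop. It is familiar from the Miller--Sheffield coupling of the GFF with $\CLE_4$ with symmetric signs; see \cite[Section 4]{ASW19}.
\end{itemize}
The rest of the paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec::bubble} proves Proposition \ref{prop::identity}, by a computation under It\^o's excursion measure.
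\item Section \ref{sec::coupling} proves Theorem \ref{thm::main}. Harnack's inequality shows that the Green's function changes only through jumps, and the compensation formula then gives the martingale.
\end{itemize}
Our contribution is the identity of Proposition \ref{prop::identity} and this way of using it, which treats all branches of the exploration at once. The level-line constructions also show that the loops and times are determined by $h$. That is not part of Theorem \ref{thm::main}, and we do not reprove it.

\section{The $\SLE_4$ bubble measure}\label{sec::bubble}

\subsection{The zero-boundary GFF and Green's functions}\label{subsec::gff}

Let $D$ be an open subset of $\U$ or of the upper half-plane $\HH$. Its Dirichlet Green's function $G_D(z,w)$ has singularity $-\log|z-w|$, and vanishes unless $z$ and $w$ lie in the same component of $D$. It is conformally invariant and increasing in $D$. For a kernel $K$ we write $K(\nu)=\iint K\,d\nu\,d\nu$, and we identify a function $p$ with the measure $p(z)d^2z$.

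The zero-boundary GFF on an open set $D\subset\U$ is the centered Gaussian random distribution $h$ for which $(h,p)$ has variance $G_D(p)$. Its restrictions to the components of $D$ are independent zero-boundary GFFs. Since $G_D(p)\le G_\U(p)$ for all $p\in C_c^\infty(\U)$, it is a well-defined distribution on all of $\U$. The first sum in (\ref{eqn::field}) is understood as this field for $D=\bigcup_L\inte(L)$.

Let $D'\subset D\subset\U$ be open sets with simply connected components. By the Markov property \cite{She07}, a GFF on $D$, restricted to $D'$, is a zero-boundary GFF on $D'$ plus an independent harmonic function. The covariance of this function is $H=G_D-G_{D'}$. Thus on $D'\times D'$ the non-negative kernel $H$ is harmonic in each variable and positive semidefinite. On the diagonal,
\[H(z,z)=\log\CR(D;z)-\log\CR(D';z),\]
where $\CR(D;z)$ is the conformal radius at $z$ of the component of $D$ containing $z$.

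\begin{lemma}\label{lem::harnack}
Fix connected open sets $\Omega,\Omega'\subset\U$ and points $z,q\in\Omega$ and $w,q'\in\Omega'$. There is a constant $C$ such that, for all $D'\subset D$ as above with $\Omega\cup\Omega'\subset D'$,
\[0\le H(z,w)\le C\big(H(q,q)+H(q',q')\big).\]
\end{lemma}
\begin{proof}
Positive semidefiniteness gives $2H(z,w)\le H(z,z)+H(w,w)$. Harnack's inequality in $\Omega$, used once in each variable, gives $H(z,z)\le cH(q,z)\le c^2H(q,q)$ with $c=c(\Omega,z,q)$. The term $H(w,w)$ is bounded in the same way.
\end{proof}

\subsection{$\SLE_4$ bubbles}\label{subsec::bubbles}

Let $\bn$ be It\^o's measure on the positive excursions $(X_t,0\le t\le\zeta)$ of $2B$, where $B$ is a standard Brownian motion. Let $\QQ$ be the law under which $X/2$ is a three-dimensional Bessel process started from $0$. We use two classical facts \cite[Chapter XII]{RY99}. Under $\bn[\,\cdot\mid\zeta>s]$, the process $X$ evolves after time $s$ like $2B$ until it hits $0$. Moreover, with a suitable normalization of $\bn$, for $F\ge0$ depending on $X|_{[0,s]}$,
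\begin{equation}\label{eqn::bessel}
\bn[F;\zeta>s]=\QQ[F/X_s].
\end{equation}
In particular $\bn[\zeta>s]=\QQ[1/X_s]$ is a constant times $s^{-1/2}$. Define
\[
V_t=-\int_0^t\frac{2\,du}{X_u},\qquad W_t=V_t+X_t,\qquad \partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\quad g_0(z)=z.
\]

\begin{proposition}\label{prop::bubble}
For $\bn$-almost every $X$, the Loewner chain $(g_t)$ is generated by a continuous simple loop $\gamma:[0,\zeta]\to\HH\cup\{0\}$, traced counterclockwise from $0$ to $0$. For $t<\zeta$, the map $g_t$ sends the left side of $\gamma[0,t]$ onto $[V_t,W_t]$. A given point of $\HH$ lies on $\gamma$ only on an $\bn$-null set. The one-point pinned measure of $\CLE_4$ is the multiple of the law of $\gamma$ under $\bn$ that gives mass one to the loops surrounding $i$.
\end{proposition}
\begin{proof}
See \cite[Section 6.2, in particular Proposition 6.8]{SW12} and \cite[Section 2.2]{WW13}. After any positive time $\gamma$ is a chordal $\SLE_4$, so it misses a given point \cite{RS05}.
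\end{proof}

For $x\in\partial\U$, the map $\phi_x(z)=x(i-z)/(i+z)$ sends $(\HH,0,i)$ to $(\U,x,0)$. Let $M(x)$ be the image of the pinned measure under $\phi_x$. The \textbf{$\SLE_4$ bubble measure} is
\[M=\frac1{2\pi}\int_{\partial\U}M(x)\,|dx|.\]
It gives mass one to the bubbles surrounding the origin. This is the normalization of \cite{WaWu17}, in which the loop around the origin is discovered at an exponential time of mean one.

\subsection{Proof of Proposition \ref{prop::identity}}

We begin in $\HH$, with a positive measure $\nu$ that has a bounded density and compact support. For $z,w\in\HH\setminus\gamma$ and $t<\zeta$, put
\[
\theta_t(z)=\arg(g_t(z)-W_t)-\arg(g_t(z)-V_t),\qquad H_t(z,w)=G_\HH(z,w)-G_{\HH\setminus\gamma[0,t]}(z,w).
\]
For $t\ge\zeta$, put $\theta_t=\pi1_{\inte(\gamma)}$ and $H_t=G_\HH-G_{\HH\setminus\gamma}$. Finally, let
\[
\Theta_t=\int\theta_t\,d\nu,\qquad N_t=\exp\left(\Theta_t-\tfrac12H_t(\nu)\right).
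\]

\begin{lemma}\label{lem::chordal}
Fix $s>0$ and $z\in\HH$. Under $\bn[\,\cdot\mid\zeta>s]$, the processes $(\theta_t(z),t\ge s)$ and $(N_t,t\ge s)$ are bounded continuous martingales.
\end{lemma}
\begin{proof}
\textit{First}, we compute before time $\zeta$. Write $f_t=g_t-W_t$. Since $dW_t=dX_t-2dt/X_t$ and $d\langle X\rangle_t=4dt$, It\^o's formula gives
\[
d\log f_t(z)=-\frac{dX_t}{f_t(z)}+\frac{2\,dt}{X_tf_t(z)},\qquad d\log(g_t(z)-V_t)=\frac{2\,dt}{X_tf_t(z)}.
\]
Hence $d\theta_t(z)=-\im(1/f_t(z))\,dX_t$. Differentiating $G_{\HH\setminus\gamma[0,t]}(z,w)=\log\big|\frac{g_t(z)-\overline{g_t(w)}}{g_t(z)-g_t(w)}\big|$, we find
\begin{equation}\label{eqn::hadamard}
dH_t(z,w)=4\im\frac1{f_t(z)}\im\frac1{f_t(w)}\,dt=d\langle\theta(z),\theta(w)\rangle_t.
\end{equation}

\textit{Second}, we check continuity at $\zeta$. Run a planar Brownian motion from $z$ until it leaves $\HH\setminus\gamma[0,t]$, at the point $\xi_t$. Then $\theta_t(z)/\pi$ is the probability that it leaves through the left side of the curve, and $H_t(z,w)$ is the mean of $G_\HH(\xi_t,w)$. The motion almost surely avoids the point $0$. So, for $t$ close to $\zeta$, its exit time is that from $\HH\setminus\gamma$, and it leaves through the left side exactly when $z\in\inte(\gamma)$. Since $G_\HH(\cdot,w)$ is bounded on $\gamma\cup\R$, bounded convergence gives $\theta_t(z)\to\theta_\zeta(z)$ and $H_t(z,w)\to H_\zeta(z,w)$.

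\textit{Finally}, $0\le\theta_t\le\pi$ and $0\le H_t\le G_\HH$. Thus $\theta_t(z)$ and $\theta_t(z)\theta_t(w)-H_t(z,w)$, for $z\ne w$, are bounded continuous martingales. As $G_\HH(\nu)<\infty$, Fubini's theorem and dominated convergence show that so are $\Theta_t$ and $\Theta_t^2-H_t(\nu)$. Therefore $d\langle\Theta\rangle_t=dH_t(\nu)$, and $N$ is a continuous local martingale. It is bounded by $e^{\pi|\nu|}$.
\end{proof}

\begin{lemma}\label{lem::halfplane}
The variable $N_\zeta-1$ is $\bn$-integrable, and
\[
\bn[N_\zeta-1]=\int\im\Big(\frac{-1}{z}\Big)\,\nu(dz),\qquad \pi\,\bn[z\in\inte(\gamma)]=\im\Big(\frac{-1}{z}\Big)\quad\text{for }z\in\HH.
\]
\end{lemma}
\begin{proof}
\textit{First}, we bound $N_t$ for small $t$. Choose $y>0$ with $\im z\ge y$ on the support of $\nu$, and let $s\le y^2/8$. Loewner's equation gives $(\im g_t(z))^2\ge(\im z)^2-4t$, so $\im g_t(z)\ge y/2$ on this support for $t<s\wedge\zeta$. We have
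\begin{equation}\label{eqn::theta}
\theta_t(z)=\int_{V_t}^{W_t}\im\Big(\frac{-1}{g_t(z)-x}\Big)\,dx,
\end{equation}
whence $\theta_t(z)\le2X_t/y$. Also $H_t(z,w)\le16t/y^2$ by (\ref{eqn::hadamard}). So there is a constant $C=C(\nu)$ with
\begin{equation}\label{eqn::smalltime}
0\le e^{\Theta_t}-1\le CX_t,\qquad |N_t-e^{\Theta_t}|\le Ct,\qquad\text{for }t\le s\wedge\zeta,
\end{equation}
the endpoint being included by continuity. On $\{\zeta\le s\}$ this gives $\Theta_\zeta=0$ and $|N_\zeta-1|\le C\zeta$. Moreover,
\[\bn[s\wedge\zeta]=\int_0^s\bn[\zeta>u]\,du=O(\sqrt s).\]
Since $N$ is bounded and $\bn[\zeta>s]<\infty$, the integrability follows.

\textit{Next}, we let $s\to0$. By Lemma \ref{lem::chordal}, then (\ref{eqn::smalltime}) and (\ref{eqn::bessel}),
\[
\bn[N_\zeta-1]=\bn[N_{s\wedge\zeta}-1]=\bn\big[e^{\Theta_s}-1;\zeta>s\big]+O(\sqrt s)=\QQ\Big[\frac{e^{\Theta_s}-1}{X_s}\Big]+O(\sqrt s).
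\]
Under $\QQ$, almost surely $V_s\to0$, $W_s\to0$ and $g_s(z)\to z$. By (\ref{eqn::theta}), $\theta_s(z)/X_s\to\im(-1/z)$, boundedly on the support of $\nu$. The last integrand is therefore bounded by $C$ and converges to $\int\im(-1/z)\,\nu(dz)$. This proves the first formula. In the same way, for $s\le(\im z)^2/8$,
\[
\pi\,\bn[z\in\inte(\gamma)]=\bn[\theta_\zeta(z)]=\bn[\theta_s(z);\zeta>s]=\QQ[\theta_s(z)/X_s],
\]
and the right side tends to $\im(-1/z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop::identity}]
Lemma \ref{lem::halfplane} at $z=i$ shows that $M(x)$ is the image of $\pi\bn$ under $\phi_x$. The function
\[P(z,x)=\im\Big(\frac{-1}{\phi_x^{-1}(z)}\Big)=\operatorname{Re}\frac{x+z}{x-z}\]
is the Poisson kernel of $\U$, and its average over $x\in\partial\U$ is one. Hence $M(x)[z\in\inte(l)]=P(z,x)$ and $M[z\in\inte(l)]=1$. For any finite positive $\nu$, the positive part of $\Phi$ then satisfies
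\begin{equation}\label{eqn::domination}
\Phi^+(l,\nu)\le e^{2\lambda\nu(\inte(l))}-1\le2\lambda e^{2\lambda|\nu|}\nu(\inte(l)),\qquad \int\nu(\inte(l))\,M(dl)=|\nu|.
\end{equation}

\textit{First}, suppose that $\nu$ has a bounded density and compact support in $\U$. Apply Lemma \ref{lem::halfplane} to its pull-back under $\phi_x$. By conformal invariance of Green's functions, and because $2\lambda=\pi$,
\[\int\Phi(l,\nu)\,M(x)(dl)=2\lambda\int P(z,x)\,\nu(dz).\]
Averaging over $x$ gives $\int\Phi\,dM=2\lambda|\nu|$. Fubini's theorem applies here by (\ref{eqn::domination}).

\textit{Next}, write a general $\nu$ as an increasing limit of such measures $\nu_m$. With $a_m=2\lambda\nu_m(\inte(l))$ and $b_m=\frac12(G_\U-G_{\U\setminus l})(\nu_m)$, we have
\[\Phi(l,\nu_m)=(e^{a_m}-1)e^{-b_m}-(1-e^{-b_m}).\]
Both $a_m$ and $b_m$ increase to the corresponding quantities for $\nu$. The first term is dominated through (\ref{eqn::domination}), and $1-e^{-b_m}$ is non-negative and increasing. So the identity passes to the limit. The bound on $\int|\Phi|\,dM$ follows from $|\Phi|=2\Phi^+-\Phi$ and (\ref{eqn::domination}).
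\end{proof}

\section{The coupling between GFF and $\CLE_4$ with time parameter}\label{sec::coupling}

\subsection{$\CLE_4$ with time parameter}\label{subsec::cle}

We recall the construction of \cite[Section 4]{WW13}, which builds on \cite[Section 7]{SW12}. Another account is in \cite[Section 2.1]{AHPS23}. For a bounded simply connected domain $D$ and $q\in D$, the \textit{normalized map} of $(D,q)$ is the conformal map from $D$ onto $\U$ that sends $q$ to $0$ with positive derivative.

\medskip
\noindent\textbf{One target.} Let $(l_t,t>0)$ be a Poisson point process with intensity $M$, and let $\tau$ be the first time at which $l_t$ surrounds $0$. For an atom at time $t<\tau$, let $\varphi_t$ be the normalized map, at $0$, of the component of $\U\setminus l_t$ containing $0$. Start with the normalized map of $(D,q)$ and apply the maps $\varphi_s$ in chronological order, for $s\le t$ or for $s<t$. This gives conformal maps
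\[\Psi_t:D_t\to\U\quad(t<\tau),\qquad\Psi_{t-}:D_{t-}\to\U\quad(t\le\tau).\]
The infinite compositions are Carath\'eodory limits of the finite ones in which only bubbles larger than $\delta$ are kept. An atom at time $t\le\tau$ \textit{discovers} the loop $L$ which is the preimage of $l_t$ under $\Psi_{t-}$, and we set $t_L=t$. The loop discovered at time $\tau$ surrounds $q$. From then on we freeze the process: $D_t$ for $t\ge\tau$, and $D_{t-}$ for $t>\tau$, denote the interior of this loop.

Thus $D_t\subset D_{t-}\subset D_s$ for $s<t$. If a loop $L$ is discovered at time $t$, then $D_t$ is the component of $D_{t-}\setminus L$ containing $q$; otherwise $D_t=D_{t-}$. Derivatives at the target multiply under composition, so
\begin{equation}\label{eqn::radius}
\log\frac{\CR(D;q)}{\CR(D_t;q)}=\sum_{s\le t}\log\frac{\CR(D_{s-};q)}{\CR(D_s;q)},
\end{equation}
and the same holds for $D_{t-}$ with the sum over $s<t$.

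\medskip
\noindent\textbf{All targets.} Fix a dense sequence $\LZ=(q_1,q_2,\dots)$ in $\U$. Explorations of $\U$ with two different targets have the same law until the targets are disconnected \cite[Lemma 8]{WW13}. They are coupled so as to agree until then and to continue independently afterwards.

We spell out this coupling for $q_1,q_2,\dots$ in turn. Let $\Pi^1,\Pi^2,\dots$ be independent Poisson point processes with intensity $M$, and let $(\LF_t)$ be the usual augmentation of their joint filtration. The exploration targeted at $q_1$ is driven by $\Pi^1$. The one targeted at $q_k$ copies the earlier ones as long as $q_k$ shares its domain with one of $q_1,\dots,q_{k-1}$. Once $q_k$ is disconnected from all of them, its exploration continues in its own domain, driven by the later atoms of $\Pi^k$. We write $D_t(q)$, $D_{t-}(q)$ and $\tau(q)$ for the objects attached to $q\in\LZ$. The family $((L,t_L),L\in\Gamma)$ of all discovered loops with their times is $\CLE_4$ with time parameter.

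\begin{proposition}\label{prop::exploration}
For each $q\in\LZ$, the process $(D_t(q),t\ge0)$ is an exploration of $\U$ targeted at $q$. For each $t$, the domains $D_t(q)$, $q\in\LZ$, are pairwise equal or disjoint, and so are the domains $D_{t-}(q)$. The family $\Gamma$ is a $\CLE_4$; in particular, the interiors of its loops almost surely cover Lebesgue-almost all of $\U$.
\end{proposition}
\begin{proof}
See \cite[Lemma 8 and Proposition 9]{WW13}, and \cite{SW12} for the last property of $\CLE_4$.
\end{proof}

Call $q_k$ \textbf{active} at time $t$ if $t\le\tau(q_k)$ and $q_k$ is the first point of $\LZ$ in $D_{t-}(q_k)$. Every unexplored domain contains exactly one active point. By construction, the loops of $\Gamma$ correspond one-to-one to the atoms $(t,l)$ of the processes $\Pi^k$ for which $q_k$ is active at time $t$. The loop is the preimage of $l$ under the normalized map of $(D_{t-}(q_k),q_k)$. (Almost surely $\Pi^k$ has no atom at the very moment it takes over, because that moment depends only on $\Pi^1,\dots,\Pi^{k-1}$.) By independence, distinct loops have distinct times.

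\subsection{The exponential martingale}

Define the open sets
\[
O_t=\bigcup_{q\in\LZ}D_t(q),\qquad O_{t-}=\bigcup_{q\in\LZ}D_{t-}(q),\qquad O_\infty=\bigcup_{L\in\Gamma}\inte(L).
\]
The components of $O_t$ are the unexplored domains and the interiors of the loops found so far. We have $O_0=\U$ and $O_\infty\subset O_t\subset O_{t-}\subset O_s$ for $s<t$. At time $t=t_L$ we have $O_t=O_{t-}\setminus L$.

An unexplored domain can be split by an accumulation of small loops. The next lemma shows that, even then, the loops account for all the covariance that is lost.

\begin{lemma}\label{lem::jumps}
Almost surely, for all $t\ge0$ and all distinct $z,w\in O_\infty$,
\[
(G_\U-G_{O_t})(z,w)=\sum_{L:\,t_L\le t}\big(G_{O_{t_L-}}-G_{O_{t_L}}\big)(z,w).
\]
\end{lemma}
\begin{proof}
Let $\Omega$ and $\Omega'$ be the loop interiors containing $z$ and $w$, and pick $q\in\LZ\cap\Omega$ and $q'\in\LZ\cap\Omega'$. Put
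\[
a(t)=(G_\U-G_{O_t})(z,w),\qquad b(t)=-\log\CR(D_t(q);q)-\log\CR(D_t(q');q').
\]
Lemma \ref{lem::harnack}, applied to $O_t\subset O_s$, gives a finite $C$ such that
\[0\le a(t)-a(s)\le C\big(b(t)-b(s)\big)\qquad\text{for all }s<t.\]
By (\ref{eqn::radius}), $b$ is right-continuous and the measure $db$ is carried by the countable set $\{t_L:L\in\Gamma\}$. The same is then true of $a$ and $da$, so $a$ is the sum of its jumps at these times. To identify the jumps, apply Lemma \ref{lem::harnack} to $O_{t-}\subset O_s$:
\[0\le(G_{O_s}-G_{O_{t-}})(z,w)\le C\big(b(t-)-b(s)\big).\]
Letting $s\uparrow t$ gives $a(t-)=(G_\U-G_{O_{t-}})(z,w)$.
\end{proof}

For $z\in\inte(L)$ write $\tau(z)=t_L$. For $t\in[0,\infty]$, define almost everywhere in $\U$
\[\eta_t(z)=2\lambda\big(1_{\{\tau(z)\le t\}}-t\wedge\tau(z)\big).\]
This equals $-2\lambda t$ in the unexplored domains and $2\lambda(1-t_L)$ inside a discovered loop $L$. In particular $\eta_\infty$ is the second sum in (\ref{eqn::field}).

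\begin{proposition}\label{prop::martingale}
Almost surely $\eta_\infty\in L^1(\U)$. For every bounded measurable $p\ge0$ on $\U$, the process
\[Z_t=\exp\left((\eta_t,p)-\tfrac12(G_\U-G_{O_t})(p)\right),\qquad t\in[0,\infty],\]
is a bounded $(\LF_t)$-martingale. In particular $\E[Z_\infty]=1$.
\end{proposition}
\begin{proof}
Write $|p|=\int p$. Since $\eta_t\le2\lambda$ and $G_{O_t}\le G_\U$, we have $Z_t\le e^{2\lambda|p|}$.

If $q_k$ is active at time $s$, let $\nu^k_s$ be the image of the measure $p1_{D_{s-}(q_k)}d^2z$ under the normalized map of $(D_{s-}(q_k),q_k)$. Otherwise let $\nu_s^k=0$. The process $\nu^k$ is predictable, being a function of the adapted left-continuous processes $D_{s-}(q_k)$ and $1_{\{s\le\tau(q_k)\}}$. Each unexplored domain has one active point and $O_\infty$ has full measure, so
\begin{equation}\label{eqn::mass}
m_s:=\sum_k|\nu^k_s|=\int p(z)1_{\{\tau(z)\ge s\}}\,d^2z\le|p|.
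\end{equation}

\textit{First}, we describe the paths of $Z$. By the definition of $\eta_t$, and by Lemma \ref{lem::jumps} with Tonelli's theorem,
\[
\log Z_t=\sum_{L:\,t_L\le t}J_L-2\lambda\int_0^tm_s\,ds,\qquad J_L=2\lambda\int_{\inte(L)}p-\tfrac12\big(G_{O_{t_L-}}-G_{O_{t_L}}\big)(p).
\]
The sum converges absolutely, because $G_\U(p)<\infty$. If $L$ comes from the atom $(s,l)$ of $\Pi^k$, then $O_{s-}$ and $O_s$ differ only in the component $D_{s-}(q_k)$, and conformal invariance gives $e^{J_L}-1=\Phi(l,\nu^k_s)$. All other atoms have $\nu_s^k=0$, and $\Phi(l,0)=0$. The chain rule for functions of finite variation now gives
\[
Z_t=1+\sum_k\sum_{(s,l)\in\Pi^k,\ s\le t}Z_{s-}\Phi(l,\nu^k_s)-2\lambda\int_0^tZ_{s-}m_s\,ds.
\]

\textit{Second}, we compensate the jumps. By Proposition \ref{prop::identity} we have $2\lambda|\nu_s^k|=\int\Phi(l,\nu^k_s)M(dl)$. Therefore
\[
Z_t-1=\sum_k\Bigg(\sum_{(s,l)\in\Pi^k,\ s\le t}Z_{s-}\Phi(l,\nu^k_s)-\int_0^t\!\!\int Z_{s-}\Phi(l,\nu^k_s)\,M(dl)\,ds\Bigg).
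\]
The bound in Proposition \ref{prop::identity}, together with (\ref{eqn::mass}), gives
\[
\sum_k\int_0^t\!\!\int Z_{s-}|\Phi(l,\nu^k_s)|\,M(dl)\,ds\le4\lambda|p|e^{4\lambda|p|}\,t.
\]
By the compensation formula for Poisson point processes \cite[Chapter XII]{RY99}, each term of the series is a martingale and the series converges in $L^1$. Hence $(Z_t,0\le t<\infty)$ is a martingale.

\textit{Finally}, we let $t\to\infty$. Apply the compensation formula to $\nu^k_s(\inte(l))$ and use $M[z\in\inte(l)]=1$:
\[
|p|=\E\sum_{L\in\Gamma}\int_{\inte(L)}p=\E\int_0^\infty m_s\,ds=\E\int p(z)\tau(z)\,d^2z.
\]
Taking $p=1$ shows that $\tau$, and hence $\eta_\infty$, is almost surely integrable on $\U$. For $z,w\in O_\infty$ and $t\ge\tau(z)\vee\tau(w)$, we have $\eta_t(z)=\eta_\infty(z)$ and $G_{O_t}(z,w)=G_{O_\infty}(z,w)$. As $|\eta_t|\le2\lambda(1+\tau)$ and $G_{O_t}\le G_\U$, dominated convergence gives $Z_t\to Z_\infty$ almost surely. Since $Z$ is bounded, the martingale property extends to $t=\infty$, and $\E[Z_\infty]=Z_0=1$.
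\end{proof}

\subsection{Proof of Theorem \ref{thm::main}}

\begin{proof}[Proof of Theorem \ref{thm::main}]
Given $\LF_\infty$, let $h^0=\sum_Lh_L$ be a zero-boundary GFF on $O_\infty$. Then $h=h^0+\eta_\infty$ is the field (\ref{eqn::field}), and it is a distribution on $\U$ because $\eta_\infty\in L^1(\U)$. Its conditional law depends only on $((L,t_L),L\in\Gamma)$, and its restrictions to the loop interiors have the required conditional law by construction. It remains to find the law of $h$.

For non-negative $p\in C_c^\infty(\U)$,
\begin{equation}\label{eqn::laplace}
\E\big[e^{(h,p)}\mid\LF_\infty\big]=\exp\left((\eta_\infty,p)+\tfrac12G_{O_\infty}(p)\right)=e^{G_\U(p)/2}Z_\infty.
\end{equation}
So $\E[e^{(h,p)}]=e^{G_\U(p)/2}$ by Proposition \ref{prop::martingale}.

Write an arbitrary $p\in C_c^\infty(\U)$ as $p_1-p_2$, with non-negative $p_1,p_2\in C_c^\infty(\U)$, and apply this to $u_1p_1+u_2p_2$ for $u_1,u_2>0$. On the open quadrant, the pair $((h,p_1),(h,p_2))$ has the same Laplace transform as the corresponding pair for a zero-boundary GFF. A law on $\R^2$ is determined by its Laplace transform on a non-empty open set where it is finite. Hence $(h,p)$ is a centered Gaussian with variance $G_\U(p)$ for every $p\in C_c^\infty(\U)$. That is, $h$ is a zero-boundary GFF on $\U$.
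\end{proof}

\begin{remark}
Conditioning (\ref{eqn::laplace}) on $\LF_t$ gives $\E[e^{(h,p)}\mid\LF_t]=\exp((\eta_t,p)+\frac12G_{O_t}(p))$. So, given the exploration up to time $t$, the field $h$ is $\eta_t$ plus a zero-boundary GFF on $O_t$. In particular, in the unexplored domains it consists of independent GFFs with boundary value $-2\lambda t$.
\end{remark}

\end{document}
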